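\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\rmap}{\longrightarrow}
\newcommand{\can}{\omega_{\mathrm{can}}}

\begin{document}
\title{Symplectic realizations by reduction to the zero section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Crainic--M\u{a}rcu\c{t} formula for
symplectic realizations. A Hamiltonian flow moves any trajectory of the spray
to a point of the zero section, where only linear algebra remains.
\end{abstract}
\maketitle

\section*{Introduction}

By a \textbf{symplectic realization} of a Poisson manifold $(M,\pi)$ one means a
submersion from a symplectic manifold onto $M$ which is a Poisson map.
Realizations exist locally by Weinstein \cite{Wein}, and globally by the gluing
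arguments of \cite{CDW,Kar}. Crainic and M\u{a}rcu\c{t} \cite{CM} showed that
one is given by an explicit formula on the cotangent bundle $p:T^*M\rmap M$.
To state their result, define $\pi^\sharp:T^*M\rmap TM$ by
$\langle\beta,\pi^\sharp\alpha\rangle=\pi(\alpha,\beta)$, write $m_s$ for
multiplication by $s$ in the fibers of $T^*M$, and let
$\can=\sum dq_i\wedge dy_i$ in cotangent coordinates $(q,y)$.

\begin{definition}
A vector field $\mathcal V$ on $T^*M$ is a \textbf{Poisson spray} if
\begin{enumerate}
\item[(1)] $dp(\mathcal V_\xi)=\pi^\sharp\xi$ for every $\xi\in T^*M$;
\item[(2)] $m_s^*\mathcal V=s\mathcal V$ for every $s>0$.
\end{enumerate}
\end{definition}

\begin{theorem}[Crainic--M\u{a}rcu\c{t}]\label{main}
Let $\varphi_t$ be the flow of a Poisson spray on $(M,\pi)$. On some open
neighborhood $\mathcal U\subset T^*M$ of the zero section, the form
\[ \omega:=\int_0^1\varphi_t^*\can\,dt \]
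is defined and symplectic, and $p:(\mathcal U,\omega)\rmap(M,\pi)$ is a
symplectic realization.
\end{theorem}

\begin{example}
Over a chart, the Poisson sprays are the vector fields
\begin{equation}\label{local}
\mathcal V=\sum_{i,j}\pi_{ij}(q)\,y_i\frac{\partial}{\partial q_j}
+\sum_j g_j(q,y)\frac{\partial}{\partial y_j},
\qquad g_j(q,sy)=s^2g_j(q,y).
\end{equation}
The choice $g=0$ leads to the local realization of \cite{Wein}. Local sprays
can be patched by a partition of unity on $M$, so the theorem applies to every
Poisson manifold.
\end{example}

The proof in \cite{CM} is a computation with contravariant connections. Broka
and Xu \cite{BX} deduce the theorem from the path space construction of
Cattaneo and Felder \cite{CF}; for the local case see also \cite{Yud}. The
simplest earlier proof that we know is due to Frejlich and M\u{a}rcu\c{t}
\cite{FM}, and is also presented by Meinrenken \cite[Theorem 4.10]{Mein}. It is
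short once one has the following from Dirac geometry: the description of $\pi$
by means of the Courant bracket, pullbacks of Dirac structures, the formula for
the flow of Courant automorphisms generated by a section, the invariance of a
Dirac structure under the flows of its sections, and a criterion for dual pairs.

The proof below dispenses with all of these, and with connections, Lie
algebroids and symplectic leaves. From Poisson geometry it takes only the fact
that Hamiltonian flows preserve $\pi$. The idea is that the theorem is easy at
points of the zero section, and that \emph{every point can be moved to the zero
section} by a change of variables which leaves $\omega$ unchanged.

We begin, as in \cite{CM}, with the easy points. By (\ref{local}), $\mathcal V$
vanishes at each zero covector $0_x$. Thus the open set
$\mathcal D\subset T^*M$ on which $\varphi_t$ exists for all $t\in[0,1]$
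contains the zero section, and $\omega$ is a closed $2$-form on $\mathcal D$.
Since $g$ vanishes to second order at $y=0$, the linearization of $\mathcal V$
on $T_{0_x}(T^*M)=T_xM\oplus T_x^*M$ is $(u,\alpha)\mapsto(\pi^\sharp\alpha,0)$.
Hence $d\varphi_t(u,\alpha)=(u+t\pi^\sharp\alpha,\alpha)$, and integration over
$t$ shows that $\omega_{0_x}$ is the form
\begin{equation}\label{model}
\Omega_x\big((u,\alpha),(u',\beta)\big)
:=\langle\beta,u\rangle-\langle\alpha,u'\rangle+\pi(\alpha,\beta).
\end{equation}
This form is nondegenerate: if $(u,\alpha)$ is in its kernel, pairing with all
$(u',0)$ gives $\alpha=0$, and pairing with all $(0,\beta)$ then gives $u=0$.
Therefore
\[ \mathcal U:=\{\xi\in\mathcal D:\ \omega_\xi\text{ is nondegenerate}\} \]
is an open neighborhood of the zero section, $\omega$ is symplectic on it, and
$p|_{\mathcal U}$ is a surjective submersion. What is left to prove is that
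$p|_{\mathcal U}$ is Poisson. We do so by showing that (\ref{model}) describes
$\omega$ at every point.

\section{Moving a cotangent path to zero}

A \textbf{cotangent path} is a smooth path $a:[0,1]\rmap T^*M$ whose base path
$\gamma=p\circ a$ satisfies $\dot\gamma=\pi^\sharp a$. By the first spray
condition, $t\mapsto\varphi_t(\xi)$ is a cotangent path for each
$\xi\in\mathcal D$.

\begin{lemma}\label{move}
Let $a$ be a cotangent path and $x=p(a(0))$. There is a smooth family of maps
$G_t:T^*M\rmap T^*M$, $t\in[0,1]$, with $p\circ G_0=p$, such that:
\begin{enumerate}
\item[(i)] $G_t^*\can=\can$;
\item[(ii)] $G_t(a(t))=0_x$ for all $t$;
\item[(iii)] if $b$ is any cotangent path, then so is $t\mapsto G_t(b(t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=p\circ a$. Choose a smooth family of functions $H_t$ on $M$,
supported in a fixed compact set, with
\[ (dH_t)_{\gamma(t)}=a(t). \]
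For $t$ near a given $t_0$, one can write $a(t)=\sum a_i(t)\,dq_i$ in a chart
and take $\sum a_i(t)q_i$ times a cut-off function equal to $1$ near
$\gamma(t_0)$. A finite partition of unity in the variable $t$ combines these
choices into the required family.

Let $\psi_t:M\rmap M$ be the flow of the time-dependent vector field
$\pi^\sharp dH_t$, with $\psi_0=\mathrm{id}$. The Jacobi identity says that
$L_{\pi^\sharp dH_t}\pi=0$. So $\psi_t$ preserves $\pi$, that is,
\begin{equation}\label{poisson}
d\psi_t\circ\pi^\sharp\circ(d\psi_t)^*=\pi^\sharp.
\end{equation}
Define $G_t$ by subtracting $dH_t$ and pulling back by $\psi_t$:
\[ G_t(\zeta):=(d\psi_t)^*\big(\zeta-(dH_t)_{p(\zeta)}\big). \]
Then $p\circ G_t=\psi_t^{-1}\circ p$; in particular $p\circ G_0=p$.

(i) Translations by exact $1$-forms and cotangent lifts of diffeomorphisms both
preserve $\can$.

(ii) We have $\dot\gamma=\pi^\sharp a=\pi^\sharp(dH_t)_{\gamma}$, so
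$\gamma(t)=\psi_t(x)$. Hence $G_t(a(t))=(d\psi_t)^*\,0_{\gamma(t)}=0_x$.

(iii) Let $\delta$ and $\varepsilon$ be the base paths of $b$ and $G_t(b)$.
Differentiating $\delta(t)=\psi_t(\varepsilon(t))$ and using (\ref{poisson}),
we get
\[ d\psi_t(\dot\varepsilon)=\dot\delta-\pi^\sharp dH_t
=\pi^\sharp(b-dH_t)=d\psi_t\big(\pi^\sharp G_t(b)\big). \]
Since $d\psi_t$ is invertible, $\dot\varepsilon=\pi^\sharp G_t(b)$.
\end{proof}

\section{A pointwise formula for $\omega$}

For a vector $v$ tangent to $T^*M$, write $\bar v:=dp(v)$.

\begin{lemma}\label{formula}
Let $\xi\in\mathcal D$ and $x=p(\xi)$. There is a linear map
$B:T_\xi\mathcal D\rmap T_x^*M$ such that, for all $v,w\in T_\xi\mathcal D$,
\begin{equation}\label{key}
\omega(v,w)=\langle Bw,\bar v\rangle-\langle Bv,\bar w\rangle+\pi(Bv,Bw).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{move} to $a(t)=\varphi_t(\xi)$ and put
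$F_t:=G_t\circ\varphi_t:\mathcal D\rmap T^*M$. By (i) and (ii),
\[ \omega=\int_0^1F_t^*\can\,dt,\qquad F_t(\xi)=0_x\ \text{ for all }t. \]
Fix a chart around $x$. As $[0,1]$ is compact, there is a neighborhood of $\xi$
on which all the $F_t$ take values over this chart; there we write
$F_t=(Q_t,Y_t)$ in cotangent coordinates. By (iii) and $p\circ G_0=p$,
\[ \frac{d}{dt}Q_t=\pi^\sharp_{Q_t}(Y_t),\qquad Q_0=p. \]
Take the differential of these equations at $\xi$. The term containing the
derivative of $\pi$ drops out, because $Y_t(\xi)=0$. Since $Q_t(\xi)=x$, what
remains has constant coefficients:
\[ \frac{d}{dt}(dQ_t)_\xi=\pi_x^\sharp\circ(dY_t)_\xi,\qquad
(dQ_0)_\xi=(dp)_\xi. \]
With $B_t:=\int_0^t(dY_s)_\xi\,ds$, this integrates to
\begin{equation}\label{dF}
(dF_t)_\xi(v)=\big(\bar v+\pi_x^\sharp B_tv,\ \dot B_tv\big)
\in T_xM\oplus T_x^*M.
\end{equation}
Consequently
\begin{align*}
(F_t^*\can)(v,w)
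&=\langle\dot B_tw,\bar v+\pi_x^\sharp B_tv\rangle
 -\langle\dot B_tv,\bar w+\pi_x^\sharp B_tw\rangle\\
&=\frac{d}{dt}\Big(\langle B_tw,\bar v\rangle-\langle B_tv,\bar w\rangle
 +\pi_x(B_tv,B_tw)\Big).
\end{align*}
As $B_0=0$, integration from $0$ to $1$ gives (\ref{key}) with $B:=B_1$.
\end{proof}

\section{Proof of the theorem}

Let $\xi\in\mathcal U$, $x=p(\xi)$ and $\theta\in T_x^*M$. For $p$ to be
Poisson, the vector $v\in T_\xi\mathcal U$ determined by $i_v\omega=p^*\theta$
must satisfy $\bar v=\pi^\sharp\theta$. Take $B$ as in Lemma \ref{formula}. By
(\ref{key}), the kernel of the map
\[ T_\xi\mathcal U\rmap T_xM\oplus T_x^*M,\qquad v\mapsto(\bar v,Bv), \]
lies in the kernel of $\omega_\xi$, which is zero. The two spaces have the same
dimension, so this map is an isomorphism. There is therefore a vector $v$ with
$\bar v=\pi^\sharp\theta$ and $Bv=-\theta$. For this $v$ and any $w$, formula
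(\ref{key}) reads
\[ \omega(v,w)=\pi(\theta,Bw)+\langle\theta,\bar w\rangle-\pi(\theta,Bw)
=\langle\theta,\bar w\rangle. \]
So $v$ is the solution of $i_v\omega=p^*\theta$, and it projects to
$\pi^\sharp\theta$. This proves Theorem \ref{main}. \qed

\section{Further remarks}

No shrinking took place in the proof: $\mathcal U$ is the largest open set on
which $\omega$ is defined and symplectic. The Jacobi identity entered once, in
(\ref{poisson}).

The proofs in \cite{CM,FM,Mein} pass through the second projection
$p_1:=p\circ\varphi_1$. We did not need it, but its known properties can be read
off from (\ref{key}). Since $p_1=\psi_1\circ p\circ F_1$, equation (\ref{dF})
gives
\[ dp_1(v)=d\psi_1(\bar v+\pi^\sharp Bv). \]
So $\ker dp_1$ consists of the vectors with
$(\bar v,Bv)=(\pi^\sharp\theta,-\theta)$ for some $\theta$. By the previous
section, these make up the symplectic orthogonal of $\ker dp$. Moreover, for
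$\eta\in T^*_{p_1(\xi)}M$, the vector with $\bar v=0$ and $Bv=-(d\psi_1)^*\eta$
satisfies $i_v\omega=p_1^*\eta$ by (\ref{key}), and $dp_1(v)=-\pi^\sharp\eta$ by
(\ref{poisson}). Thus $p_1$ is anti-Poisson, and $(p,p_1)$ is a dual pair on all
of $\mathcal U$.

Several ingredients come from earlier work. Writing a cotangent path as $dH_t$
along a Hamiltonian trajectory is a standard device (see e.g.\ \cite{CFM}), and
the Hamiltonian flows of linear functions already underlie the local
construction in \cite{Wein}. The maps $G_t$ are a finite version, for exact
$1$-forms, of the infinitesimal gauge transformations of Cattaneo and Felder
\cite[\S3]{CF}. Their gauge parameters vanish at both ends of $[0,1]$; we impose
no condition at $t=1$, which is what allows every path to be moved to zero. A
coordinate version of the map $v\mapsto(\bar v,Bv)$ is used in
\cite[\S3.3]{CF} to compute the codimension of the gauge orbits. Finally,
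recognizing the integrand of $\omega$ as a total derivative is the strategy of
\cite[\S2]{CM}. Our contribution is to apply $G_t$ first, so that this step
only has to be carried out for the constant bivector $\pi_x$.

\end{document}
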